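\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{typearea}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{condition*}{Condition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{Exact Hölder exponents of multifractional moving average processes with measurable Hurst exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

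\begin{document}

\maketitle

\begin{abstract}
The pointwise Hölder exponent of Itô multifractional Brownian motion, and of related moving average processes, is studied at all times simultaneously for a Hurst exponent $H$ which is only progressively measurable.
It is shown to equal $H_t$ at every continuity point of $H$ and $H_{t-}\wedge H_{t+}$ at every jump, with no condition on a modulus of continuity.
If $H\leq 1/2$, the exponent is given everywhere by an explicit formula.
Above $1/2$, no formula in terms of $H$ exists: an adapted Hurst exponent can cancel the driving noise and make the process smoother than $\sup_s H_s$ at a point.
For every range $[a,b]$ of Hurst values, we determine the best possible upper bound on the exponent.
\end{abstract}

\section{Introduction}

A multifractional process is designed to have a roughness which changes over time in a prescribed way.
Whether a construction achieves this is a question about its Hölder exponents.
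For a continuous path $Y$, write $\osc(Y,I)=\sup_{u,v\in I}|Y_u-Y_v|$.
The pointwise and the local exponent at time $t$, both truncated at $1$, are
\begin{align*}
	\alpha_t(Y)&=\sup\{\gamma\in[0,1]:\osc(Y,[t-r,t+r])=O(r^\gamma)\text{ as }r\to0\},\\
	\alpha^{\mathrm{loc}}_t(Y)&=\sup\{\gamma\in[0,1]:Y\text{ is $\gamma$-Hölder continuous near }t\}.
\end{align*}
To describe a sample path, one needs these exponents for all $t$ on a single event of probability one.
This is much more than knowing them almost surely for each fixed $t$, since even Gaussian processes may have random exceptional times \cite{Ayache2013,EJV2026}.

Our main example is the Itô multifractional Brownian motion (Itô-mBm)
\begin{align}
	K^H_t=\int_{-\infty}^t\sigma_s\left[(t-s)_+^{H_s-\frac12}-(-s)_+^{H_s-\frac12}\right]dW_s, \label{eqn:ito-mbm}
\end{align}
where $W$ is a Brownian motion and $H$, $\sigma$ are adapted.
It goes back to Ayache, Esser and Hamonier \cite{AEH2018}.
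Loboda, Mies and Steland \cite[Thm.~3.2]{LMS2021} proved that almost surely $\alpha_t(K^H)\geq H_t$ for all $t$, provided that $H$ has, after localization, a deterministic modulus of continuity.
If this modulus is $o(1/|\log h|)$, they obtained equality almost surely at each fixed time \cite[Thm.~3.4]{LMS2021}.
For a random and discontinuous $H$, they showed that $\alpha_t(K^H)$ is at least a deterministic global lower bound of $H$.
Ayache and Bouly \cite{AB2022} then derived lower bounds for the local oscillations, and hence upper bounds for $\alpha_t$, on an event which does not depend on $t$.
They also work under a quantitative continuity assumption on $H$.
More recent work treats the estimation of a rough Hurst function \cite{MW2025} and a stable analogue of \eqref{eqn:ito-mbm} \cite{MS2026}, again for continuous $H$.

We drop all regularity assumptions on $H$.
Suppose for the moment that $\sigma=1$ and that $H$ stays in a compact subset of $(0,1)$.
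We show that, almost surely,
\begin{align}
	\alpha_t(K^H)=H_{t-}\wedge H_{t+}\qquad\text{for every $t>0$ at which both limits exist.} \label{eqn:intro-regulated}
\end{align}
In particular, continuity of $H$ alone implies $\alpha_t(K^H)=H_t$ for all $t$.
At other times, it matters how often the small values of $H$ occur nearby.
We measure this by the \emph{energy} $\En(J)$ of a compact interval $J$, and by an associated exponent:
\begin{align}
	\En(J)&=\left(\int_J\sigma_s^2\,|J|^{2H_s-1}\,ds\right)^{1/2}, \label{eqn:energy}\\
	\beta_t&=\sup\Big\{\gamma\in[0,1]:\sup_{J\subset[t-r,t+r]}\En(J)=O(r^\gamma)\text{ as }r\to0\Big\}. \label{eqn:beta}
\end{align}
For any progressively measurable $H\leq\frac12$, we prove that almost surely
\begin{align}
	\alpha_t(K^H)=\beta_t\qquad\text{for all }t>0. \label{eqn:intro-formula}
\end{align}
This remains true for every bounded progressively measurable $\sigma$, which may vanish.

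One would like \eqref{eqn:intro-formula} to hold on the whole range $(0,1)$, but it does not.
Let $H$ take values in $[a,b]$.
We prove that $\alpha_t(K^H)\leq\Lambda(a,b)\wedge1$ for all $t$, with $\Lambda$ given by the variational formula \eqref{eqn:Lambda}, and that no smaller bound is valid.
If $a<b$ and $b>\frac12$, then $\Lambda(a,b)>b$.
Thus, by lowering the Hurst exponent of a fractional Brownian motion at suitable stopping times, one can make the process smoother at a given point.
It follows that the path of $H$ does not determine $\alpha_t(K^H)$ in this regime.
The local exponent has no such transition, and always equals the essential lower limit of $H$.

Definition \eqref{eqn:beta} is modeled on Jaffard's description of pointwise regularity by wavelet leaders \cite{Jaffard2004}.
For $H\equiv\frac12$, identity \eqref{eqn:intro-formula} is contained in the theorem of Balança and Herbin \cite{BH2012} on continuous martingales.
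For wavelet series with independent Gaussian coefficients, Esser, Jaffard and Vedel \cite{EJV2026} prove the analogous identity at fixed times, and at all times under a non-sparsity condition.
In our setting the increments need not be Gaussian or independent, and their variances may react to the noise.
That a controlled variance can localize a martingale is known from Gurel-Gurevich, Peres and Zeitouni \cite{GPZ2014}.
Our upper bounds on $\alpha_t$ come from quantifying the cost of such a control, and our examples from using it optimally.

Section \ref{sec:martingale} contains the martingale inequality behind the upper bounds.
The results on moving average processes are stated in Section \ref{sec:process}, and Section \ref{sec:proofs} contains the proofs.

\subsection*{Notation}
We write $\wedge$ and $\vee$ for minimum and maximum, $x_+=x\vee0$, and $|A|$ for the Lebesgue measure of a set $A$.
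A dyadic length is a number $2^{-j}$ with $j\in\N_0$, and a dyadic interval has the form $[k2^{-j},(k+1)2^{-j}]$.
The letter $C$ stands for finite positive constants which need not be the same at each occurrence.
Filtrations satisfy the usual conditions.

\section{A small ball inequality for martingales}\label{sec:martingale}

The classical way to show that a process is rough everywhere is to show that many consecutive increments are very unlikely to be small together.
For martingale increments, a lower bound on the quadratic variation does not suffice.
After accumulating the required variation, the martingale may simply be run at high speed until it returns to its starting point.
However, Brownian return times have heavy tails, so doing this many times produces one very large quadratic variation.
The following theorem makes this quantitative.

\begin{theorem}[Small ball inequality]\label{thm:smallball}
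	Let $t_0<\dots<t_m$ be deterministic.
	For $i=1,\dots,m$, let $M^i$ be a continuous adapted process on $[t_{i-1},t_i]$ such that $M^i-M^i_{t_{i-1}}$ is a local martingale, with total quadratic variation $V_i$.
	There is a universal constant $C$ such that, for all $0<\epsilon\leq v$ and $z,\ell>0$,
	\begin{align*}
		P\Big(\max_i|M^i_{t_i}|\leq\epsilon,\ \max_iV_i\leq v^2,\ \#\{i:V_i\geq z\epsilon^2\}\geq\ell\Big)
		\leq Cm\,e^{-z/C}+e^{-\ell\epsilon/(Cv)}.
	\end{align*}
\end{theorem}

The initial values $M^i_{t_{i-1}}$ are arbitrary.
In the application they absorb the whole memory of the moving average process.

\section{Hölder exponents of the multifractional process}\label{sec:process}

Let $W$ be a Brownian motion with respect to a filtration $(\F_t)_{t\in\R}$.
As in \cite{LMS2021}, we consider
\begin{align}
	X_t=\int_{-\infty}^tg_s(t)\,dW_s,\qquad t>0. \label{eqn:X}
\end{align}
Here $s\mapsto g_s(t)$ is progressively measurable, almost surely square integrable and zero for $s\geq t$, and $t\mapsto g_s(t)$ is differentiable for $t>s$.

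\begin{condition*}[K]
	There are progressively measurable processes $H$ and $\sigma$ with the following property.
	Almost surely, each point of $(0,\infty)$ lies in an interval $U=(u_0,u_1)$ such that, for some $L\geq2$ and all $s<t$ in $U$,
	\begin{gather}
		L^{-1}\leq H_s\leq1-L^{-1},\qquad|\sigma_s|\leq L, \label{eqn:K1}\\
		L^{-1}|\sigma_s|(t-s)^{H_s-\frac12}\leq|g_s(t)|\leq L|\sigma_s|(t-s)^{H_s-\frac12}, \label{eqn:K2}\\
		|\partial_tg_s(t)|\leq L|\sigma_s|(t-s)^{H_s-\frac32}, \label{eqn:K3}
	\end{gather}
	and such that $t\mapsto g_\cdot(t)$ is locally Lipschitz as a map from $U$ to $L^2(-\infty,u_0)$.
	Both $U$ and $L$ may be random.
\end{condition*}

Suppose that on each half-line $(-\infty,t]$, the path of $\sigma$ is bounded and that of $H$ stays in a compact subset of $(0,1)$.
Then Condition (K) holds for the Itô-mBm, and for the multifractional Matérn kernel $\sigma_s(t-s)_+^{H_s-1/2}e^{-\lambda(t-s)}$.
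It is also implied by Conditions (A), (A*) and (B) of \cite{LMS2021}, with the bounds in (B) imposed at all times, if the continuous process $\sigma$ appearing there has no zeros.
Their continuity condition (C) is not needed.

A localization argument, given in Section \ref{sec:proofs}, reduces Condition (K) to the following uniform version.

\begin{condition*}[U]
	The process is $X_t=\int_0^tg_s(t)\,dW_s$ for $t\in[0,T]$, where $T$ is a dyadic length.
	The bounds \eqref{eqn:K1}--\eqref{eqn:K3} hold for all $0\leq s<t\leq T$ with a deterministic $L\geq2$.
\end{condition*}

Given a level $w>0$, we call a dyadic interval $J$ \emph{heavy} if $\En(J)>w$, and \emph{light} otherwise.
For a dyadic interval $I$ and a dyadic length $\delta\leq|I|$, set
\begin{align*}
	N_\delta&=\#\{J\subset I:J\text{ dyadic and heavy},\ |J|=\delta\},\\
	v_\delta&=\max\{\En(J):J\subset I\text{ dyadic},\ |J|\leq\delta\}.
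\end{align*}
Theorem \ref{thm:smallball} limits the number of heavy intervals in any region where $X$ is flat.

\begin{lemma}\label{lem:count}
	Under Condition (U), $X$ has a continuous version, for which the following holds almost surely for all sufficiently large $n$.
	If $w=2^{-n}$ and $I\subset[0,T]$ is a dyadic interval with $\osc(X,I)\leq w/n$, then
	\begin{align}
		N_\delta\leq n^3\,\frac{v_\delta}{w}\qquad\text{for every dyadic length }\delta\leq|I|. \label{eqn:count}
	\end{align}
\end{lemma}

All our simultaneous upper bounds on Hölder exponents are deterministic consequences of this lemma.
To state them, we use the essential lower and upper limits
\begin{align*}
	\underline H_t=\lim_{r\to0}\essinf_{|s-t|<r}H_s,\qquad\overline H_t=\lim_{r\to0}\esssup_{|s-t|<r}H_s.
\end{align*}
It is immediate from \eqref{eqn:beta} that $\beta_t\geq\underline H_t$, and that $\beta_t\leq\overline H_t$ if $|\sigma|$ is bounded away from zero near $t$.

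\begin{theorem}[Exact exponents]\label{thm:exact}
	Under Condition (K), $X$ has a continuous version on $(0,\infty)$.
	Almost surely, for all $t>0$,
	\begin{enumerate}[(a)]
		\item $\alpha_t(X)\geq\beta_t$ and $\alpha_t^{\mathrm{loc}}(X)\geq\underline H_t$;
		\item $\alpha_t(X)=\beta_t$ if $\overline H_t\leq\frac12$ or $\beta_t\leq\frac12$;
		\item $\alpha_t^{\mathrm{loc}}(X)=\underline H_t$ if $\sigma_s\neq0$ for almost every $s$ near $t$.
	\end{enumerate}
	If $(g,H,\sigma)$ is independent of $W$, then $P(\alpha_t(X)=\beta_t)=1$ for each fixed $t>0$, whatever the range of $H$.
\end{theorem}

Part (a) does not use the left inequality in \eqref{eqn:K2}, and it implies all three bounds of \cite[Thm.~3.2]{LMS2021}.
The exponent in (b) need not be a limit point of the values of $H$.
For example, fix $t>0$, $\nu>1$ and $0<a<b\leq\frac12$.
Let $\sigma=1$, let $H=a$ on the intervals $[t+2^{-j},t+2^{-j}+2^{-j\nu}]$, $j\geq1$, and let $H=b$ elsewhere.
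The supremum in \eqref{eqn:beta} is then of order $r^b+r^{\nu a}$, so that $\alpha_t(K^H)=b\wedge\nu a$.

We turn to the full range of Hurst values.
For $0<c'\leq c<1$, let
\begin{align*}
	\phi(c,c')=(2c'-1)_+\Big(\frac1{c'}-\frac1c\Big).
\end{align*}
For $0<a\leq b<1$, define
\begin{align}
	\Lambda(a,b)=\Big(\frac1b-\kappa(a,b)\Big)^{-1},\qquad
	\kappa(a,b)=\sup\sum_{k=1}^m2^{-k}\phi(c_{k-1},c_k), \label{eqn:Lambda}
\end{align}
where the supremum is over all $m\geq0$ and all sequences $b=c_0\geq c_1\geq\dots\geq c_m\geq a$.

\begin{remark}\label{rem:Lambda}
	We have $\Lambda(a,b)=b$ if $a=b$ or $b\leq\frac12$, and $\Lambda(a,b)>b$ in all other cases.
	For instance, the choice $m=1$ gives $\Lambda(0.6,0.8)\geq24/29>0.82$.
	If $b>\frac12$, then $\phi(c,c')\leq(\sqrt2-b^{-1/2})^2$ for $c'\leq c\leq b$, and hence $1/b-\kappa(a,b)\geq2\sqrt{2/b}-2$.
	Thus $\Lambda$ is always finite, and it is at most $1$ if $b\leq8/9$.
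	It increases when $[a,b]$ is enlarged.
	It is also continuous: $\phi$ is locally Lipschitz, the weights $2^{-k}$ are summable, and a sequence for $(a,b)$ becomes one for $(a',b')$ if we truncate it to $[a',b']$ and set $c_0=b'$.
\end{remark}

\begin{theorem}[Upper bound]\label{thm:upper}
	Let Condition (K) hold.
	Almost surely, for all $t>0$ near which $|\sigma|$ is bounded away from zero,
	\begin{align*}
		\underline H_t\leq\alpha_t(X)\leq\Lambda(\underline H_t,\overline H_t).
	\end{align*}
	The upper bound remains valid if both essential limits are taken from the left only, or both from the right only.
\end{theorem}

Since $\Lambda(c,c)=c$, the one-sided bounds immediately give \eqref{eqn:intro-regulated}.

\begin{cor}\label{cor:regulated}
	Let Condition (K) hold, and let $|\sigma|$ be locally bounded away from zero.
	Almost surely, $\alpha_t(X)=H_{t-}\wedge H_{t+}$ at every $t>0$ where both limits exist.
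	In particular, if $H$ has continuous paths, then
	\begin{align*}
		P\left(\alpha_t(X)=H_t\ \text{ for all }t>0\right)=1.
	\end{align*}
\end{cor}

The lower bound in Theorem \ref{thm:upper} is attained by a constant $H$.
The upper bound cannot be improved either.

\begin{theorem}[Optimality]\label{thm:optimal}
	Let $0<a\leq b<1$, $\lambda<\Lambda(a,b)\wedge1$, $t_0>0$ and $\epsilon>0$.
	On a suitable filtered probability space, there exist a Brownian motion $W$ and a predictable process $H$ such that the Itô-mBm with $\sigma=1$ satisfies
	\begin{align*}
		P\left(\alpha_{t_0}(K^H)\geq\lambda\right)\geq1-\epsilon.
	\end{align*}
	The process $H$ takes finitely many values, all in $[a,b]$, and its jumps can accumulate only at $t_0$.
\end{theorem}

The construction is motivated by the following heuristic for two values $\frac12<a<b$.
At distance $r$ from $t_0$, use the exponent $b$ and cut time into cells of length $\delta\ll r$.
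The noise from one cell can be offset by switching to the exponent $a$ until $W$ has moved by a prescribed amount of order $\delta^{b-a+1/2}$.
The $r/\delta$ corrections take a total time of order $(r\delta^{b-a-1/2})^2$, and so they cause oscillations of order $(r\delta^{b-a-1/2})^{2a}$.
Equating this with the residual noise $\delta^b$ gives the case $m=1$ of \eqref{eqn:Lambda}.
The further terms arise because the corrections can be corrected in turn, using still smaller exponents.
The proof ends with a weak limit, and we do not claim that the filtration is generated by $W$.

Now add to this filtration an independent Brownian motion $W'$, and apply the last assertion of Theorem \ref{thm:exact} to it.
This shows that the threshold $\frac12$ is sharp for any formula, and not just for \eqref{eqn:beta}.

\begin{cor}\label{cor:noformula}
	Let $0<a<b<1$, $b>\frac12$, $t_0>0$ and $\epsilon>0$.
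	There exist two Itô-mBms $K$ and $K'$ with $\sigma=1$ and the same $[a,b]$-valued Hurst process, driven by two Brownian motions of one filtration, such that
	\begin{align*}
		P\left(\alpha_{t_0}(K')=\beta_{t_0}\leq b<\alpha_{t_0}(K)\right)\geq1-\epsilon.
	\end{align*}
\end{cor}

\section{Proofs}\label{sec:proofs}

We use two standard facts on a continuous local martingale $M$ starting at zero, see \cite[Ch.~IV.3 and V.1]{RY1999}.
By the Dambis--Dubins--Schwarz (DDS) theorem, $M=\tilde W_{\langle M\rangle}$ for a Brownian motion $\tilde W$, which is defined on a possibly enlarged space and is independent of the initial $\sigma$-field.
In particular,
\begin{align}
	P\left(|M_t|\geq x,\ \langle M\rangle_t\leq v^2\right)\leq2e^{-x^2/(2v^2)}. \label{eqn:exp}
\end{align}

\subsection*{Proofs of Section \ref{sec:martingale}}

\begin{proof}[Proof of Theorem \ref{thm:smallball}]
	Let $\tau_i$ be the first time in $[t_{i-1},t_i]$ at which $|M^i|\geq2\epsilon$, with $\tau_i=\infty$ if there is none.
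	By the DDS theorem and the Brownian small ball estimate,
	\begin{align}
		P\left(V_i\geq z\epsilon^2,\ \tau_i=\infty\right)\leq P\Big(\sup_{u\leq z}|\tilde W_u|\leq4\Big)\leq Ce^{-z/C}. \label{eqn:noexit}
	\end{align}
	Set $G_i=\{|M^i_{t_i}|\leq\epsilon,\ V_i\leq v^2\}$.
	On $G_i\cap\{\tau_i<\infty\}$, the process $M^i$ moves by at least $\epsilon$ towards zero after time $\tau_i$, using quadratic variation at most $v^2$.
	The DDS theorem and the reflection principle give, on $\{\tau_i<\infty\}$,
	\begin{align*}
		P(G_i\mid\F_{\tau_i})\leq P\left(|\tilde W_1|\geq\epsilon/v\right)\leq q:=e^{-\epsilon/(Cv)}.
	\end{align*}
	Hence the $\F_{t_i}$-measurable variables $\xi_i=\ind_{G_i}\,q^{-\ind\{\tau_i<\infty\}}$ satisfy $\E(\xi_i\mid\F_{t_{i-1}})\leq1$, and so $\E\prod_i\xi_i\leq1$.
	By Markov's inequality, the probability that all $G_i$ occur and at least $\ell$ of the $\tau_i$ are finite is at most $q^\ell$.
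	Adding the $m$ probabilities \eqref{eqn:noexit} completes the proof.
\end{proof}

\subsection*{Proofs of Section \ref{sec:process}}

We first explain why it suffices to prove Theorems \ref{thm:exact} and \ref{thm:upper} under Condition (U), for $t\in(0,T)$.
The properties in Condition (K) persist when $U$ is shrunk; for the Lipschitz property, this follows from \eqref{eqn:K3}.
We may therefore fix one of countably many pairs $(U,L)$, where $U=(u_0,u_0+T)$ with $u_0$ rational and $T$ a dyadic length, and $L$ is an integer.
We work on the event $\Omega'$ that these properties hold, with \eqref{eqn:K1}--\eqref{eqn:K3} valid on the closure of $U$.

Let $X'_t=\int_{-\infty}^{u_0}g_s(t)\,dW_s$.
Fix a compact interval $V\subset U$ and $\ell\in\N$, and let $G$ be the event that the Lipschitz constant on $V$ is at most $\ell$.
By \eqref{eqn:exp}, $\E|\ind_G(X'_t-X'_s)|^p\leq C|t-s|^p$ for $s,t\in V$ and every $p\geq1$.
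Kolmogorov's criterion yields a version of $X'$ which, on $\Omega'$, is locally Hölder continuous on $U$ of every order below $1$.
Thus $X'$ affects neither exponent.

In the remaining integral $X-X'$, replace $(g_s,\sigma_s,H_s)$ by $(0,0,\frac12)$ at each time $s$ for which one of \eqref{eqn:K1}--\eqref{eqn:K3} fails for some $t\in(s,u_0+T]$.
These bounds can be tested at rational $t$, using \eqref{eqn:K3} in integrated form.
So progressive measurability is preserved, as is independence from $W$ where it is assumed.
On $\Omega'$ nothing has changed.
After a time shift, Condition (U) holds.

Under Condition (U), we set $\sigma_s=0$ and $H_s=\frac12$ outside $[0,T]$.
We repeatedly use that $x^{2H_s-1}$ changes by at most a factor $2$ when $x$ does, and that
\begin{align}
	\En(J)\leq L|J|^{1/L}\qquad\text{if }|J|\leq1. \label{eqn:trivial}
\end{align}

\begin{lemma}\label{lem:osc}
	Under Condition (U), $X$ has a continuous version, for which the following holds almost surely.
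	Let $\gamma\geq0$, $\eta>0$, $\gamma+\eta<1$ and $A\geq1$.
	If a compact interval $V\subset[0,T]$ of length $r$ satisfies
	\begin{align*}
		\En([p-h,p])\leq A(r+h)^\gamma h^\eta\qquad\text{for all }p\in V,\ h\in(0,1],
	\end{align*}
	then $\osc(X,V)\leq CAr^{\gamma+\eta}\log(2/r)$, where $C$ is random but does not depend on $A$ or $V$.
\end{lemma}

\begin{proof}
	For $p<q=p+\delta$ in $[0,T]$, let $d(p,q)^2=\int_0^q|g_s(q)-g_s(p)|^2\,ds$.
	If $s<p-\delta$, then \eqref{eqn:K3} gives $|g_s(q)-g_s(p)|\leq L\delta|\sigma_s|(p-s)^{H_s-3/2}$.
	If $s\geq p-\delta$, we bound $g_s(p)$ and $g_s(q)$ separately by \eqref{eqn:K2}.
	Splitting the integrals according to the dyadic order of $p-s$ or $q-s$, we find
	\begin{align}
		d(p,q)\leq C\sum_h\Big(1\wedge\frac\delta h\Big)\big(\En([p-h,p])+\En([q-h,q])\big), \label{eqn:metric}
	\end{align}
	where $h$ runs over all dyadic lengths.
	By \eqref{eqn:trivial}, $d(p,q)\leq C\delta^{1/L}$.
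	Hence \eqref{eqn:exp} and Kolmogorov's criterion provide a continuous version.

	If $\delta=2^{-j}$, there are $O(j)$ possible dyadic orders of $d(p,q)+\delta$.
	Applying \eqref{eqn:exp} to each of them gives
	\begin{align*}
		P\big(|X_q-X_p|>j\,(d(p,q)+\delta)\big)\leq Cje^{-j^2/8},\qquad j\geq1.
	\end{align*}
	By the Borel--Cantelli lemma, there is an almost surely finite $C$ such that
	$|X_q-X_p|\leq C\log(2/\delta)(d(p,q)+\delta)$ for all dyadic intervals $[p,q]\subset[0,T]$.

	For $[p,q]\subset V$, we sum \eqref{eqn:metric} separately over $h\leq\delta$, $\delta<h\leq r$ and $h>r$.
	This yields $d(p,q)+\delta\leq CAr^\gamma\delta^\eta$.
	Any subinterval of $V$ is, up to its endpoints, a union of non-overlapping dyadic intervals with at most two of each length.
	Summing the corresponding increments proves the claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:count}]
	By \eqref{eqn:trivial}, heavy intervals have length at least $(w/L)^L$, so only such $\delta$ need to be considered.
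	Fix $n$, $I$, $\delta$ and a number $v=2^iw\leq2L$ with $i\geq1$.
	Let $G$ be the event that $\osc(X,I)\leq w/n$, that $v/2<v_\delta\leq v$, and that \eqref{eqn:count} fails for this $\delta$.
	A failure of \eqref{eqn:count} forces $w<v_\delta\leq L$, so the events $G$ cover all failures.

	Let $J=[p,p+\delta]$ be a dyadic subinterval of $I$ other than the rightmost one, and put $q=p+2\delta$.
	The process
	\begin{align*}
		M^J_u=\int_0^ug_s(q)\,dW_s-X_p,\qquad u\in[p,q],
	\end{align*}
	ends at $X_q-X_p$ and has quadratic variation $V_J=\int_p^qg_s(q)^2\,ds$.
	Restricting this integral to $J$ and using \eqref{eqn:K2}, we get
	\begin{align}
		V_J\geq\En(J)^2/(2L^2). \label{eqn:innovation}
	\end{align}
	On the other hand, $[p,q)$ is the union of the dyadic intervals $[q-2h,q-h]\subset I$ for $h=\delta,\delta/2,\dots$.
	Therefore, on $G$,
	\begin{align*}
		V_J\leq2L^2\sum_h\min\left(v^2,L^2h^{2/L}\right)\leq Cnv^2.
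	\end{align*}

	According to the parity of $p/\delta$, the intervals $[p,q]$ form two families of consecutive intervals, each with at most $C2^{nL}$ members.
	On $G$ we have $N_\delta>n^3v/(2w)$.
	For $n\geq2$, one of the families then contains at least $n^3v/(8w)$ members for which $J$ is heavy.
	Apply Theorem \ref{thm:smallball} to each family with $\epsilon=w/n$, $z=n^2/(2L^2)$, $\ell=n^3v/(8w)$, and with $C\sqrt n\,v$ in place of $v$.
	This gives
	\begin{align*}
		P(G)\leq C2^{nL}e^{-n^2/C}+2e^{-n^{3/2}/C}.
	\end{align*}
	For each $n$, there are at most $Cn^22^{nL}$ triples $(I,\delta,v)$.
	The Borel--Cantelli lemma completes the proof.
\end{proof}

In the next two proofs, we decompose a heavy interval $J$ by bisecting it, and then bisecting every heavy interval that appears.
By \eqref{eqn:trivial}, this ends with a finite partition of $J$ into light intervals, which we call its \emph{pieces}.
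Each piece is half of a heavy interval.
Hence, if $J\subset I$, at most $2N_{2\delta}$ pieces have length $\delta$.

We also use a common choice of level.
Given $0<\gamma<\alpha_t(X)$ and a small $r>0$, choose $n$ such that
\begin{align}
	r^\gamma/2<w=2^{-n}\leq r^\gamma. \label{eqn:level}
\end{align}
For all sufficiently small $r$, we have $\osc(X,[t-r,t+r])\leq w/n$.
Then \eqref{eqn:count} holds for every dyadic $I\subset[t-r,t+r]$.

\begin{proof}[Proof of Theorem \ref{thm:exact}]
	For (a)--(c), we fix a path for which Lemmas \ref{lem:count} and \ref{lem:osc} hold, and any $t\in(0,T)$.

	\underline{Part (a):}
	Let $0<\gamma<\beta_t$ and $V=[t-r/2,t+r/2]$.
	There is a constant $A$, not depending on $r$, such that $\En([p-h,p])\leq A(r+h)^\gamma$ for $p\in V$ and $h\leq1$.
	Taking a weighted geometric mean with \eqref{eqn:trivial}, we may apply Lemma \ref{lem:osc} with the exponents $(1-\epsilon)\gamma$ and $\epsilon/L$, for any $\epsilon\in(0,1)$.
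	Thus $\alpha_t(X)\geq(1-\epsilon)\gamma$, and hence $\alpha_t(X)\geq\beta_t$.
	If $0<\eta<\underline H_t$, then $\En([p-h,p])\leq Ah^\eta$ for all $p$ near $t$ and all $h\leq1$.
	Lemma \ref{lem:osc} with $\gamma=0$ gives $\alpha_t^{\mathrm{loc}}(X)\geq\eta$.

	\underline{Part (b):}
	Suppose that $\beta_t<\gamma<\alpha_t(X)$.
	Choose $c>\frac12$ so close to $\frac12$ that $\vartheta=1-(2c-1)L$ satisfies $\gamma\vartheta>\beta_t$.
	Let $r,n,w$ be as in \eqref{eqn:level}, let $I\subset[t-r,t+r]$ be dyadic, and put $v=v_{|I|}$.

	If $v>w$, take a dyadic $J\subset I$ with $\En(J)=v$.
	Heavy intervals occur at no more than $Cn$ scales.
	By \eqref{eqn:count}, $J$ therefore has at most $Cn^4v/w$ pieces $J'$, each of length at least $w^L/C$.
	If $s\in J'$ and $H_s\leq c$, then $|J|^{2H_s-1}\leq|J'|^{1-2c}|J'|^{2H_s-1}$.
	The times with $H_s>c$ contribute at most $L^2|J|^{2c}$ to $\En(J)^2$.
	Hence
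	\begin{align*}
		v^2\leq Cw^{\vartheta-1}\sum_{J'}\En(J')^2+L^2|J|^{2c}\leq Cn^4vw^\vartheta+L^2|I|^{2c}.
	\end{align*}
	Whether or not $v>w$, it follows that
	\begin{align}
		\En(I)\leq v\leq Cn^4r^{\gamma\vartheta}+Cr^c. \label{eqn:rough}
	\end{align}
	If $\overline H_t\leq\frac12$, the last term is absent for small $r$.
	Every interval in $[t-r/5,t+r/5]$ is covered by two such dyadic intervals $I$ of comparable length, so its energy obeys the same bound.
	We conclude that $\beta_t\geq\gamma\vartheta\wedge c$ in general, and that $\beta_t\geq\gamma\vartheta$ if $\overline H_t\leq\frac12$.
	Under either assumption of (b), this is a contradiction.

	\underline{Part (c):}
	Suppose that $\underline H_t<\gamma<\alpha_t^{\mathrm{loc}}(X)$.
	Choose an open interval $V\ni t$ on which $\sigma\neq0$ almost everywhere and $X$ is Hölder continuous of an order above $\gamma$.
	Put $a=\essinf_VH<\gamma$, and let $\eta>0$ satisfy $a+2\eta<\gamma(1-2\eta)$.
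	For some $\sigma_*>0$, the set $A=\{s\in V:H_s\leq a+\eta,\ |\sigma_s|\geq\sigma_*\}$ has positive measure.
	By Lebesgue's density theorem, for each small dyadic length $r$ there is a dyadic $I\subset V$ with $|I|=r$ and $|A\cap I|\geq r/2$.
	With $w$ as in \eqref{eqn:level}, the bound \eqref{eqn:count} applies to $I$.

	Let $\delta$ be the largest dyadic length not exceeding $w^{1/(a+2\eta)}$, so that $\delta\leq r$.
	At least $r/(4\delta)$ dyadic intervals $J\subset I$ of length $\delta$ satisfy $|A\cap J|\geq\delta/4$.
	They have $\En(J)\geq\sigma_*\delta^{a+\eta}/2$, and so they are heavy when $r$ is small.
	Since $v_\delta\leq L\delta^a$, we obtain
	\begin{align*}
		r\leq4Ln^3\delta^{1+a}/w\leq4Ln^3r^{\gamma(1-2\eta)/(a+2\eta)}.
	\end{align*}
	The last exponent exceeds $1$, which is impossible as $r\to0$.

	\underline{Independent case:}
	Fix $t$ and condition on $(g,H,\sigma)$, so that $X$ is a centered Gaussian process.
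	For large $j$, let $J_j=[p_j,p_j+\delta_j]$ have maximal energy among the dyadic intervals in $[t-2^{-j},t+2^{-j}]$.
	By \eqref{eqn:innovation}, the conditional variance of $X_{p_j+2\delta_j}-X_{p_j}$ is at least $\En(J_j)^2/(2L^2)$.
	Hence this increment is smaller than $\En(J_j)/j^2$ in absolute value with probability at most $C/j^2$.
	Almost surely, for all large $j$,
	\begin{align*}
		\En(J_j)\leq j^2\osc\left(X,[t-2^{2-j},t+2^{2-j}]\right).
	\end{align*}
	Covering arbitrary intervals as after \eqref{eqn:rough}, we get $\beta_t\geq\alpha_t(X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
	The lower bound follows from Theorem \ref{thm:exact}(a).
	For the upper bound, suppose that $|\sigma|\geq\sigma_*>0$ and $a'\leq H\leq b'$ almost everywhere in a one-sided neighborhood of $t$.
	Let $0<a<a'$, $b'<b<1$ and $0<\gamma<\alpha_t(X)$.
	As $\Lambda$ is continuous, it suffices to show $\gamma\leq\Lambda(a,b)$.

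	Take $r,n,w$ as in \eqref{eqn:level}, and a dyadic $I\subset[t-r,t+r]$ with $|I|\geq r/4$ on the chosen side of $t$.
	Every $J\subset I$ satisfies $\sigma_*|J|^{b'}\leq\En(J)\leq L|J|^{a'}$.
	Thus, for small $r$, a dyadic $J\subset I$ is light if $|J|\leq2w^{1/a}$, and heavy if $|J|\geq w^{1/b}/2$.
	We claim that
	\begin{align}
		|I|\leq Cn^7w^{1/b-\kappa(a,b)}. \label{eqn:length}
	\end{align}
	Since $|I|\geq r/4$ and $w\leq r^\gamma$, this gives $\gamma\leq\Lambda(a,b)$ as $r\to0$.

	To prove \eqref{eqn:length}, we may assume $|I|\geq w^{1/b}$.
	Let $\mathcal C$ be the set of $c\in[a,b]$ for which $w^{1/c}$ is a dyadic length.
	It has at most $Cn$ elements.
	For $c\in\mathcal C$, put $R(c)=1\vee(v_{w^{1/c}}/w)$.

	Let $J\subset I$ be heavy with $|J|\leq w^{1/c}$.
	Each piece $J'$ of $J$ has length $\delta'=w^{1/c'}$ for some $c'\in\mathcal C$ with $c'\leq c$.
	Splitting the integral according to whether $H_s\leq c'$ or not, we find
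	\begin{align*}
		\int_{J'}\sigma_s^2|J|^{2H_s-1}\,ds
		\leq\Big(\frac{|J|}{\delta'}\Big)^{2c'-1}\left(\En(J')^2+L^2(\delta')^{2c'}\right)
		\leq(1+L^2)\,w^{2-\phi(c,c')}.
	\end{align*}
	Bisection shows that $v_{2\delta'}\leq2v_{\delta'}$.
	So by \eqref{eqn:count}, at most $4n^3R(c')$ pieces have length $\delta'$.
	Summing over all pieces and maximizing over $J$, we obtain
	\begin{align}
		R(c)^2\leq Cn^4\max_{c'\in\mathcal C,\ c'\leq c}R(c')\,w^{-\phi(c,c')}. \label{eqn:recursion}
	\end{align}
	This is trivially true if there is no such $J$.

	Start from $c_0=\max\mathcal C$ and iterate \eqref{eqn:recursion} $m$ times.
	We get $c_0\geq c_1\geq\dots\geq c_m$ in $\mathcal C$ with
	\begin{align*}
		R(c_0)\leq Cn^4\,w^{-\sum_{k=1}^m2^{-k}\phi(c_{k-1},c_k)}R(c_m)^{2^{-m}}
		\leq Cn^4w^{-\kappa(a,b)}(L/w)^{2^{-m}},
	\end{align*}
	where we used $\phi(c_0,c_1)\leq\phi(b,c_1)$, and $C$ does not depend on $m$.
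	Let $m\to\infty$.
	All dyadic subintervals of $I$ of length $\delta=w^{1/c_0}\in(w^{1/b}/2,w^{1/b}]$ are heavy.
	Hence $|I|=\delta N_\delta\leq w^{1/b}n^3R(c_0)$, which proves \eqref{eqn:length}.
\end{proof}

For Theorem \ref{thm:optimal}, we move $t_0$ to the origin and work on an interval $[-r_0,r_0]$ with $r_0\leq1$.
Functions are extended by zero to the left of $-r_0$.
The Riemann--Liouville integrals
\begin{align*}
	\I^\gamma f(u)=\frac1{\Gamma(\gamma)}\int_{-r_0}^u(u-s)^{\gamma-1}f(s)\,ds,\qquad\gamma>0,
\end{align*}
satisfy $\I^\gamma\I^{\gamma'}=\I^{\gamma+\gamma'}$.
The next lemma exploits cancellation in $f$.

\begin{lemma}\label{lem:fractional}
	Let $\gamma,\lambda\in(0,1)$ and $p>0$ be such that $x=\lambda/(p+\gamma)\geq1$.
	Let $\rho(u)=|u|\vee\rho_0$ with $0<\rho_0\leq r_0$.
	Suppose that a measurable function $f$ and one of its primitives $F$ satisfy $|f|\leq\rho^{xp}$ and $|F|\leq\rho^{x(1+p)}$ on $[-r_0,r_0]$.
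	Then
	\begin{align*}
		|\I^\gamma f(u)-\I^\gamma f(0)|\leq C\rho(u)^\lambda,\qquad|u|\leq r_0,
	\end{align*}
	where $C$ depends only on $\gamma$, $\lambda$ and $p$.
\end{lemma}

\begin{proof}
	Put $r=\rho(u)$, $\delta=r^x$ and $s_0=-(2r\wedge r_0)$.
	For $v\in\{0,u\}$, consider $\int_{s_0}^v(v-s)^{\gamma-1}f(s)\,ds$.
	The range $s\geq v-\delta$ contributes at most $C\delta^{p+\gamma}=Cr^\lambda$ in absolute value.
	Integration by parts bounds the rest by $C\delta^{1+p}\delta^{\gamma-1}=Cr^\lambda$.

	If $2r<r_0$, it remains to estimate $\int_{-r_0}^{-2r}k(s)f(s)\,ds$, where $k(s)=(u-s)^{\gamma-1}-(-s)^{\gamma-1}$.
	On this range, $|k(s)|\leq Cr|s|^{\gamma-2}$, $|k'(s)|\leq Cr|s|^{\gamma-3}$ and $|F(s)|\leq|s|^{\lambda+x(1-\gamma)}\leq|s|^{\lambda+1-\gamma}$.
	Since $\lambda<1$, another integration by parts gives the bound $Cr\cdot r^{\lambda-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:optimal}]
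	If $\lambda\leq b$, take $H\equiv b$.
	So let $b<\lambda<\Lambda(a,b)\wedge1$.
	We construct a control which works down to the scale $2^{-n}$, with estimates that are uniform in $n$, and then let $n\to\infty$.

	\underline{Step (i): Choice of exponents.}
	For a sequence $b=c_0\geq\dots\geq c_m\geq a$, set
	\begin{align*}
		\kappa_k=\sum_{l=k+1}^m2^{k-l}\phi(c_{l-1},c_l),\qquad\tau_k=\frac1{c_k}-\kappa_k.
	\end{align*}
	Choose a shortest sequence with $\eta:=1-\lambda\tau_0>0$.
	It has $m\geq1$.
	Deleting $c_k$ would replace $\kappa_{k-1}$ by a number which is at least $\kappa_k$, because $\phi$ increases in its first argument.
	By minimality, $\kappa_{k-1}>\kappa_k$ for $k=1,\dots,m$.
	Thus $\phi(c_{k-1},c_k)=2\kappa_{k-1}-\kappa_k>0$.
	It follows that $c_0>\dots>c_m>\frac12$ and $\tau_0<\dots<\tau_m=1/c_m$.

	Put $\gamma_k=c_k-\frac12$ and $\Delta_k=c_{k-1}-c_k\in(0,\frac12)$.
	The definition of $\phi$ gives
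	\begin{align}
		\tau_{k-1}=\frac{\tau_k}2+\frac{\frac12-\Delta_k}{c_{k-1}}. \label{eqn:tau}
	\end{align}
	For $\theta$ near $\frac12$, define $x_k=\lambda/(\gamma_k+\theta)$ and $\mu_k=(\lambda\tau_k+\eta)\wedge x_m$.
	At $\theta=\frac12$, we have $1<x_0<\dots<x_m<2$, $\lambda\tau_m+\eta>x_m$, and
	\begin{align*}
		\frac{\mu_k}2<\mu_{k-1}-x_{k-1}(1-\theta-\Delta_k),\qquad k=1,\dots,m.
	\end{align*}
	The last inequality follows from \eqref{eqn:tau} if $\mu_{k-1}<x_m$, and from $x_{k-1}(\frac12-\Delta_k)<x_m/2$ otherwise.
	Fix $\theta<\frac12$ for which all these strict inequalities persist.
	Then $1=\mu_0<\mu_1\leq\dots\leq\mu_m=x_m<2$, and we may choose numbers $\nu_k$ with
	\begin{align}
		\frac{\mu_k}2<\nu_k<1\wedge\big(\mu_{k-1}-x_{k-1}(1-\theta-\Delta_k)\big). \label{eqn:nu}
	\end{align}

	\underline{Step (ii): The control.}
	Let $r_0=2^{-j_0}$ be small and $n>j_0$.
	From now on, constants are deterministic and depend on neither $r_0$ nor $n$.
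	Put $\rho(u)=|u|\vee2^{-n}$ and $\delta_k(u)=\rho(u)^{x_k}$.
	The functions $\delta_k$ have Lipschitz constant at most $2$ on $[-r_0,r_0]$.
	Since $x_{k-1}(\theta+\Delta_k)=\lambda-x_{k-1}\gamma_k\geq x_k\theta$, they satisfy
	\begin{align}
		\delta_{k-1}^{\theta+\Delta_k}\leq\delta_k^\theta. \label{eqn:meshes}
	\end{align}

	The points $0$ and $\pm2^{-j}$, $j_0\leq j\leq n$, cut $[-r_0,r_0)$ into \emph{blocks}.
	On a block $B$ we have $|B|\leq\rho\leq2|B|$.
	For $k=1,\dots,m$, the $k$-th grid divides each block $B$ into $\lceil|B|^{1-x_{k-1}}\rceil$ equal cells, closed on the left.
	Adjacent cells have comparable lengths, and the cell containing $u$ has length comparable to $\delta_{k-1}(u)$.

	Enumerate these cells from left to right as $J_1,J_2,\dots$, and add cells $J_0,J_{-1}$ of length $|J_1|$ on the left.
	For a continuous function $Z$, let $z_i$ be its mean over $J_i$, with $z_i=0$ for $i\leq0$.
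	Define the step function
	\begin{align*}
		\Pi_kZ=z_{i-1}+\frac{|J_{i-1}|}{|J_i|}(z_{i-1}-z_{i-2})\qquad\text{on }J_i,\ i\geq1.
	\end{align*}
	Its value on a cell depends only on $Z$ before that cell.
	The second term feeds back the accumulated error, an idea borrowed from sigma-delta quantization \cite{DD2003}.
	It makes the integrals telescope:
	\begin{align}
		\int_{J_1\cup\dots\cup J_i}(Z-\Pi_kZ)\,ds=|J_i|(z_i-z_{i-1}). \label{eqn:telescope}
	\end{align}

	Now consider the system
	\begin{gather*}
		M^k_u=\Gamma(c_k+\tfrac12)\int_{-r_0}^u\ind\{H_s=c_k\}\,dW_s\quad(0\leq k\leq m),\qquad D^0=M^0,\\
		Z^k=\I^{\Delta_k}D^{k-1},\qquad Q^k=\Pi_kZ^k,\qquad D^k=M^k+Q^k\quad(1\leq k\leq m).
	\end{gather*}
	We close it by the following rule: $H_u=c_k$ for the largest $k\geq1$ with $D^k_u\neq0$, and $H_u=c_0$ if there is no such $k$.

	This defines a right-continuous adapted process $H$.
	Indeed, between consecutive points of the union of the grids, all $Q^k$ are constant and already known.
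	Among $D^1,\dots,D^m$, only the nonzero one with the largest index moves.
	It follows a multiple of $W$ until it hits zero, and then stays there.
	So there are at most $m$ switches between consecutive grid points.

	Let $Y_u=\int_{-r_0}^u(u-s)^{H_s-1/2}\,dW_s$.
	Integration by parts gives $Y=\sum_{k=0}^m\I^{\gamma_k}M^k$.
	Since $\I^{\gamma_{k-1}}D^{k-1}=\I^{\gamma_k}Z^k$, we can rewrite this as
	\begin{align}
		Y=\sum_{k=1}^m\I^{\gamma_k}(Z^k-Q^k)+\I^{\gamma_m}D^m. \label{eqn:Y}
	\end{align}

	\underline{Step (iii): A good event.}
	Fix $k\geq1$ and a block $B$.
	Let $B^-$ be the preceding block, and let $\zeta$ be the first zero of $D^k$ from the left endpoint of $B^-$ on, with $\zeta=r_0$ if there is none.
	For the first block, take $B^-=\emptyset$ and $\zeta=-r_0$, which is a zero of $D^k$.
	For $u\geq\zeta$, set
	\begin{align*}
		\Xi_u=\int_\zeta^u\sgn(D^k_s)\,dM^k_s,\qquad\ell_u=|\{s\in[\zeta,u]:H_s=c_k\}|.
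	\end{align*}
	Then $\langle\Xi\rangle_u=\Gamma(c_k+\frac12)^2\ell_u$.
	Between grid points, $D^k$ does not change sign and is absorbed at zero, so that $d|D^k|=d\Xi$ there.
	Consequently,
	\begin{align}
		\Xi_u\geq-\sum_{\zeta<s\leq u}|Q^k_s-Q^k_{s-}|. \label{eqn:Xi}
	\end{align}

	Let $G$ be the event on which the following two statements hold.
	\begin{enumerate}[(G1)]
		\item $|M^k_u-M^k_s|\leq|u-s|^\theta$ for all $k\geq0$ and all $s,u$.
		\item For all $k\geq1$ and all blocks $B$, there is no $u$ with $\ell_u\geq|B|^{\mu_k}$ and $\inf_{[\zeta,u]}\Xi\geq-|B|^{\nu_k}$.
	\end{enumerate}
	The quadratic variations $\langle M^k\rangle$ have Lipschitz constant at most $1$, and $\theta<\frac12$.
	By the DDS theorem, the probability of (G1) tends to $1$ as $r_0\to0$, uniformly in $n$.
	By the DDS theorem and the reflection principle, (G2) fails with probability at most $C\sum_k\sum_B|B|^{\nu_k-\mu_k/2}$.
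	There are at most four blocks of each dyadic length, so this bound tends to $0$ uniformly in $n$ as well.
	Hence $P(G)\geq1-\epsilon$ for small $r_0$.
	In Steps (iv)--(vi), we argue pathwise on $G$.

	\underline{Step (iv): Hölder bounds.}
	We claim that, for $u\in[-r_0,r_0)$ and $s\leq u$,
	\begin{align}
		|D^k_u-D^k_s|\leq C\big(u-s+\delta_k(u)\big)^\theta \label{eqn:D-holder}
	\end{align}
	for $k\geq0$, and that for $k\geq1$,
	\begin{align}
		|Z^k_u-Q^k_u|\leq C\delta_{k-1}(u)^{\theta+\Delta_k},\qquad
		\Big|\int_{-r_0}^u(Z^k-Q^k)\,ds\Big|\leq C\delta_{k-1}(u)^{1+\theta+\Delta_k}. \label{eqn:residual}
	\end{align}
	For $k=0$, \eqref{eqn:D-holder} follows from (G1).
	Assume it for $k-1$, write $\Delta=\Delta_k$, and put $\psi_h(y)=(y^{\Delta-1}-\ind\{y>h\}(y-h)^{\Delta-1})/\Gamma(\Delta)$ for $y,h>0$.
	This function is integrable with integral zero, so that
	\begin{align}
		Z^k_u-Z^k_{u-h}=\int_0^\infty\psi_h(y)\left(D^{k-1}_{u-y}-D^{k-1}_u\right)dy. \label{eqn:Z-increment}
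	\end{align}
	As $\theta+\Delta<1$, scaling shows that for all $\delta>0$,
	\begin{align}
		\int_0^\infty|\psi_h(y)|(y+\delta)^\theta\,dy\leq C(h+\delta)^{\theta+\Delta}. \label{eqn:psi}
	\end{align}
	Hence $|Z^k_u-Z^k_{u-h}|\leq C(h+\delta_{k-1}(u))^{\theta+\Delta}$.
	Together with the definition of $\Pi_k$ and \eqref{eqn:telescope}, this gives \eqref{eqn:residual}.
	Now write $D^k=M^k+Z^k-(Z^k-Q^k)$.
	Then \eqref{eqn:D-holder} for $k$ follows from (G1), \eqref{eqn:meshes} and the Lipschitz continuity of $\delta_k$.

	\underline{Step (v): The corrections take little time.}
	We show that, if $r_0$ is small enough,
	\begin{align}
		|\{s\in B:H_s=c_k\}|<|B|^{\mu_k}\qquad\text{for all blocks $B$ and all }k\geq1. \label{eqn:budget}
	\end{align}
	Suppose not.
	Let $S$ be the first time at which one of these occupation times reaches its bound, and let $(k,B)$ be the corresponding pair.
	For $l\geq1$, $D^l_s\neq0$ implies $H_s\in\{c_l,\dots,c_m\}$.
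	As the $\mu_l$ are nondecreasing,
	\begin{align}
		|\{s\in[-R,R]:s\leq S,\ D^l_s\neq0\}|\leq CR^{\mu_l}\qquad\text{for all }R\geq2^{-n}. \label{eqn:support}
	\end{align}
	This is also true for $l=0$, because $\mu_0=1$.
	In the same way, if $B$ is not the first block, then $D^k$ is nonzero on a subset of $B^-$ of measure at most $m|B^-|^{\mu_k}<|B^-|$.
	So in this case $\zeta\in B^-$.
	In either case, $\ell_S\geq|B|^{\mu_k}$.

	Write $r=|B|$, $\delta=r^{x_{k-1}}$, $\Delta=\Delta_k$ and $\mu=\mu_{k-1}$.
	Let $\Sigma$ be the sum in \eqref{eqn:Xi} at $u=S$.
	The jump of $Q^k$ at the start of $J_i$ is at most $C(|z_{i-1}-z_{i-2}|+|z_{i-2}-z_{i-3}|)$, where the $z_i$ are the means of $Z^k$.
	All cells entering $\Sigma$ in this way lie before $S$, within distance $Cr$ of the origin, and have length comparable to $\delta$.
	For such cells,
	\begin{align*}
		|z_i-z_{i-1}|\leq C\delta^{-2}\int_0^{C\delta}\int_{J_i}|Z^k_u-Z^k_{u-h}|\,du\,dh.
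	\end{align*}
	Hence, for a constant $C_1\geq1$ and $V=[-C_1r,C_1r]\cap[-r_0,S]$,
	\begin{align}
		\Sigma\leq\frac C\delta\,\sup_{0<h\leq C_1\delta}\int_V|Z^k_u-Z^k_{u-h}|\,du. \label{eqn:Sigma}
	\end{align}
	Let $A=\{s\leq S:D^{k-1}_s\neq0\}$.
	By \eqref{eqn:Z-increment} and \eqref{eqn:D-holder}, the integral in \eqref{eqn:Sigma} is at most
	\begin{align*}
		C\int_0^\infty|\psi_h(y)|(y+\delta)^\theta\int_V\big(\ind_A(u)+\ind_A(u-y)\big)\,du\,dy.
	\end{align*}
	By \eqref{eqn:support} and \eqref{eqn:psi}, the term $\ind_A(u)$ contributes at most $Cr^\mu\delta^{\theta+\Delta}$.
	So does the term $\ind_A(u-y)$ on the range $y\leq2C_1r$.
	This term vanishes for $y>2r_0$, and we cover the remaining range by $O(\log(1/r))$ intervals $[R,2R]$ with $2C_1r\leq R\leq1$.
	On such an interval, $|\psi_h(y)|(y+\delta)^\theta\leq C\delta R^{\theta+\Delta-2}$.
	Integrating first in $y$ and using \eqref{eqn:support}, we bound its contribution by
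	\begin{align*}
		C\delta\,r\,R^{\mu+\theta+\Delta-2}\leq C\delta\left(r+r^{\mu+\theta+\Delta-1}\right)\leq C\left(\delta r+r^\mu\delta^{\theta+\Delta}\right).
	\end{align*}
	In view of \eqref{eqn:nu}, it follows for small $r_0$ that
	\begin{align*}
		\Sigma\leq C\log(1/r)\left(r+r^\mu\delta^{\theta+\Delta-1}\right)\leq r^{\nu_k}.
	\end{align*}
	By \eqref{eqn:Xi}, $\inf_{[\zeta,S]}\Xi\geq-|B|^{\nu_k}$.
	This contradicts (G2), and \eqref{eqn:budget} is proved.

	\underline{Step (vi): Flatness of $Y$.}
	By \eqref{eqn:budget}, the bound \eqref{eqn:support} holds with $r_0$ in place of $S$.
	Since $\mu_m=x_m$, the process $D^m$ is nonzero on a subset of $[-2\rho(u),2\rho(u)]$ of measure at most $C\delta_m(u)$.
	For small $r_0$, it therefore has a zero in $[u-2C\delta_m(u),u]$.
	Now \eqref{eqn:D-holder} and the same measure bound give
	\begin{align*}
		|D^m_u|\leq C\delta_m(u)^\theta,\qquad\Big|\int_0^uD^m_s\,ds\Big|\leq C\delta_m(u)^{1+\theta}.
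	\end{align*}
	Thus Lemma \ref{lem:fractional} applies to a constant multiple of $D^m$, with $(\gamma,p)=(\gamma_m,\theta)$.
	By \eqref{eqn:residual}, it also applies to a constant multiple of $Z^k-Q^k$, with $(\gamma,p)=(\gamma_k,\theta+\Delta_k)$.
	From \eqref{eqn:Y} we conclude that, with probability at least $1-\epsilon$,
	\begin{align}
		|Y_u-Y_0|\leq C_2\left(|u|\vee2^{-n}\right)^\lambda\qquad\text{for all }|u|\leq r_0, \label{eqn:flat}
	\end{align}
	where $C_2$ does not depend on $n$.

	\underline{Step (vii): Passage to the limit.}
	Fix a sufficiently small $r_0<t_0$.
	As $n$ varies, the laws of $M=(M^0,\dots,M^m)$ are tight in $C([-r_0,r_0],\R^{m+1})$, since the quadratic variations are uniformly Lipschitz.
	For each $r>0$, the number of jumps of $H$ outside $[-r,r]$ has a deterministic bound which does not depend on $n$.
	The $\{c_0,\dots,c_m\}$-valued functions obeying these bounds form a compact subset of $L^1(-r_0,r_0)$.
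	Hence $(M,H)$ converges in law along a subsequence, and we denote the limit by the same letters.

	Take the representative of $H$ which is left-continuous away from $0$ and equals $b$ at $0$ and at $-r_0$.
	It is predictable for the augmented filtration generated by $M$ and $\int_{-r_0}^\cdot H_s\,ds$.
	Because of the uniform moment bounds, the processes $M^k$ and
	\begin{align*}
		M^kM^l-\ind\{k=l\}\,\Gamma(c_k+\tfrac12)^2\int_{-r_0}^\cdot\ind\{H_s=c_k\}\,ds
	\end{align*}
	remain martingales in this filtration.
	By Lévy's characterization, $W=\sum_kM^k/\Gamma(c_k+\frac12)$ is a Brownian motion.
	Moreover, $M^k=\Gamma(c_k+\frac12)\int\ind\{H=c_k\}\,dW$, since the difference has zero quadratic variation.
	So $Y=\sum_k\I^{\gamma_k}M^k$ again equals $\int_{-r_0}^u(u-s)^{H_s-1/2}\,dW_s$.

	The map $M\mapsto Y$ is continuous, and \eqref{eqn:flat} defines closed sets of paths which decrease in $n$.
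	By the portmanteau theorem, each of them has limiting probability at least $1-\epsilon$, and hence so does their intersection.
	On this event, $|Y_u-Y_0|\leq C_2|u|^\lambda$ for all $|u|\leq r_0$.

	Finally, shift the origin back to $t_0$, extend $W$ to $\R$ by independent Brownian increments, and set $H=b$ outside $[t_0-r_0,t_0+r_0]$.
	Then $K^H_{t_0+u}-Y_u$ is the part of \eqref{eqn:ito-mbm} which comes from times before $t_0-r_0$.
	As in the localization argument, it is Hölder continuous of every order below $1$ near $u=0$.
	Therefore $\alpha_{t_0}(K^H)\geq\lambda$ with probability at least $1-\epsilon$.
\end{proof}

\end{document}
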